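\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Norm of the Ces\`aro operator]{The norm of the Ces\`aro operator on the Hardy spaces $H^p$ for $1\le p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B38; Secondary 30H10, 47A30, 30C45.}
\keywords{Ces\`aro operator, Hardy space, operator norm, essential norm, weighted composition operator, starlike function}

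\begin{abstract}
Siskakis proved in 1987 that the Ces\`aro operator has norm $p$ on the Hardy space $H^p$ when $p\ge2$, leaving the range $1\le p<2$ open. We show that there is a critical exponent $p_0$, with $1.47<p_0\le 1.6$, such that the norm equals $p$ if and only if $p\ge p_0$. For $1<p<p_0$ the norm exceeds the essential norm and is attained in exactly one direction. It is then the only parameter for which the Euler--Lagrange equation has a solution of starlike type. For all $1\le p<2$ we obtain an exact variational formula for the norm, and we improve the upper bound $2$ to $4/(4-p)$.
\end{abstract}

\maketitle

\section{Introduction}

Exact norms of classical matrix operators on spaces of analytic functions have lately received much attention; see \cite{BTW}, \cite{LMN} and \cite{WZZ} for the Hilbert matrix. The usual starting point, due to Siskakis \cite{S1} and to Diamantopoulos and Siskakis \cite{DS}, is to deform a path of integration so that the operator becomes an average of weighted composition operators. Lindstr\"om, Miihkinen and Norrbo \cite{LMN} found that, for operators of Hilbert type on Bergman spaces, this average gives the \emph{essential} norm exactly. Only the common boundary point of the symbols contributes, and the functions $(1-z)^{-c}$ concentrate there. They also deduced from the Brezis--Lieb lemma that a norm which exceeds the essential norm must be attained. We apply this approach to the Ces\`aro operator
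\[
\CC f(z)=\frac1z\int_0^z\frac{f(\zeta)}{1-\zeta}\,d\zeta=\sum_{k=0}^\infty\frac{a_0+\dots+a_k}{k+1}\,z^k,
\qquad f(z)=\sum_{k=0}^\infty a_kz^k ,
\]
with one change: the paths of integration are treated as unknowns.

The history of the problem is short. On $H^2$ the norm of $\CC$ is $2$ by Hardy's inequality; see \cite{BHS}. Siskakis \cite{S1} (see also \cite{S2}) proved that
\begin{equation}\label{eq:Sis}
\norm{\CC}_{H^p\to H^p}=p\quad(2\le p<\infty),\qquad
p\le\norm{\CC}_{H^p\to H^p}\le2\quad(1\le p<2).
\end{equation}
Later work dealt with boundedness for $p<1$ \cite{M}, with the spectrum \cite{P} and, very recently, with cyclicity \cite{BGRS}. To our knowledge \eqref{eq:Sis} has not been improved, and the norm has not been known for any $p\in[1,2)$.

Our purpose is to treat this remaining range. We prove that there is a number $p_0$, with $25/17<p_0\le8/5$, such that
\[
\norm{\CC}_{H^p\to H^p}=p\quad\text{if and only if}\quad p\ge p_0
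\]
(Theorem \ref{thm:main}). For $1<p<p_0$ we prove that there is a unique extremal function $f$, up to a constant factor, and that $z\CC f$ is starlike. Conversely, starlikeness singles out the extremal function, and with it the norm, among all solutions of the Euler--Lagrange equation (Theorem \ref{thm:extremal}). Both results rest on an exact formula for the norm, valid for all $1\le p<2$ (Theorem \ref{thm:formula}). Its proof is a minimum principle for conjugate functions. We stress that $p_0$ and the norm for $p<p_0$ are characterized and estimated here, but are not evaluated in closed form.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and represents $\CC$ by weighted composition operators, and Section \ref{sec:aux} contains three lemmas. Matching upper and lower bounds for the norm are proved in Sections \ref{sec:upper} and \ref{sec:lower}. In Section \ref{sec:examples} we derive explicit estimates, including the bound $4/(4-p)$. The essential norm is computed in Section \ref{sec:ess} and compared with the norm in Section \ref{sec:behavior}.

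\section{Preliminaries}\label{sec:prelim}

Let $\D$ be the unit disk, $\T$ its boundary and $dm=d\theta/2\pi$. Throughout, $1\le p<2$, and $q=p/(p-1)$ when $p>1$. The norm of $H^p$ and of $L^p(\T)$ is written $\norm{\cdot}_p$. For an operator $T$ on $H^p$, the \emph{essential norm} $\norm{T}_{e,H^p\to H^p}$ is its distance from the compact operators. Standard facts on Hardy spaces, outer functions and conjugate functions may be found in \cite{D}.

We regard functions on $\T$ as $2\pi$-periodic functions of $\theta$, and we put
\[
s(\theta)=|1-e^{i\theta}|=2|\sin(\theta/2)|.
\]
A real function $h$ on $\T$ and its harmonic extension are denoted by the same letter, and $\tilde h$ is the conjugate function with mean zero. For $h$ in the Sobolev space $W^{1,2}=W^{1,2}(\T)$, let $\Lambda h=(\tilde h)'$. Then $r\partial_rh$ is the Poisson integral of $\Lambda h$. We will use that $\partial_r\log|1-z|=1/2$ on $\T\setminus\{1\}$.

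If $F=z\CC f$, then $F(0)=0$ and $f=(1-z)F'$. An analytic function $F$ on $\D$ is \emph{starlike} if $F(0)=0\ne F'(0)$ and $\Re (zF'/F)>0$. Equivalently, $F(0)=0$ and $F$ maps $\D$ conformally onto a domain that is star-shaped about $0$.

Every starlike function supplies a family of paths. Suppose that $F_0=z\CC f_0$ is starlike, so that $f_0$ has no zeros, and let $\phi_t=F_0^{-1}(tF_0)$ for $0\le t\le1$. The path $t\mapsto\phi_t(z)$ joins $0$ to $z$, and $\partial_t\phi_t=F_0/F_0'(\phi_t)$. Integrating along it gives
\begin{equation}\label{eq:rep}
\CC f=\int_0^1W_tf\,dt,\qquad W_tf=\CC f_0\cdot\Big(\frac f{f_0}\Big)\circ\phi_t .
\end{equation}
The choice $F_0=z/(1-z)$ yields the circular arcs of \cite{S1}. The best choice will be found by minimizing over the boundary values of $\log|F_0|^p$.

\begin{defn}\label{def:kappa}
Let $\U$ be the set of real even $u\in W^{1,2}$ with $\int e^u\,dm=1$. For $u\in\U$ put
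\[
n=p+\Lambda u,\qquad y=-u'=\tilde n,\qquad D_p(u)=s\sqrt{n_+^2+y^2},
\]
where $n_+=\max\{n,0\}$, and define
\[
\kappa_p=\inf_{u\in\U}\Big(\int D_p(u)^p\,e^u\,dm\Big)^{1/p}.
\]
\end{defn}

Here $n$ is even with mean $p$, and $y$ is odd. The integral is continuous on $W^{1,2}$, so the infimum may be taken over trigonometric polynomials in $\U$.

For $u\in\U$ let $F_u=z\exp((u+i\tilde u)/p)$ and $f_u=(1-z)F_u'$. Then $f_u$ and $zF_u'/F_u$ belong to $H^2$, and $pzF_u'/F_u=n+iy$ on $\T$. Consequently, if $n\ge0$, then $F_u=z\CC f_u$ is starlike and
\begin{equation}\label{eq:fu}
\norm{\CC f_u}_p=1,\qquad p^p\norm{f_u}_p^p=\int D_p(u)^p\,e^u\,dm .
\end{equation}

\section{Some auxiliary results}\label{sec:aux}

The first lemma is due to Brezis and Lieb \cite{BL}.

\begin{lem}\label{lem:BL}
If $(g_k)$ is bounded in $L^p$ and $g_k\to g$ a.e., then $\norm{g_k}_p^p-\norm{g_k-g}_p^p\to\norm{g}_p^p$.
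\end{lem}

\begin{lem}\label{lem:compact}
Let $\CC_1f=z^{-1}\CC(zf)$. The operators $\CC-\CC_1$, $f\mapsto\CC((1-z)f)$ and $f\mapsto(1-z)\CC f$ are compact on $H^p$.
\end{lem}

\begin{proof}
The operators $R_jf(z)=\int_0^1t^jf(tz)\,dt$, $j=0,1$, are compact, being norm limits of the compact operators obtained by integrating over $[0,r]$, $r<1$. Comparing Taylor coefficients gives $\CC-\CC_1=R_1\CC$, $\CC((1-z)f)=R_0f$ and $(1-z)\CC f=R_0(f-z\CC f)$.
\end{proof}

The next statement sharpens Hopf's boundary lemma for even functions.

\begin{lem}\label{lem:min}
Let $h$ be real, even and nonconstant, with $h$ and $\tilde h$ continuous on $\T$. If $h$ attains its minimum at $\theta_0\in[0,\pi]$ and $\tilde h$ is differentiable at $\theta_0$, then
\[
\tilde h'(\theta_0)<0\qquad\text{and}\qquad|\tilde h(\theta_0)|\le-\tilde h'(\theta_0)\sin\theta_0 .
\]
\end{lem}

\begin{proof}
We may assume that $h(\theta_0)=0$. By Fatou's theorem on the derivative of a Poisson integral, $r\partial_rh=\partial_\theta\tilde h$ tends to $\tilde h'(\theta_0)$ along the radius ending at $e^{i\theta_0}$. Hence $h(re^{i\theta_0})/(1-r)\to-\tilde h'(\theta_0)$. Write $a_\pm(\tau)=\sin\frac{\theta_0\pm\tau}2$. Since $r|e^{i\tau}-re^{i\theta_0}|^{-2}$ increases with $r$, monotone convergence and the evenness of $h$ give
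\[
-\tilde h'(\theta_0)=\int\frac{h}{2a_-^2}\,dm=\int\frac h4\Big(\frac1{a_+^2}+\frac1{a_-^2}\Big)dm>0 .
\]
In particular, the integral defining $\tilde h(\theta_0)$ converges absolutely, and
\[
\tilde h(\theta_0)=\int h(\tau)\cot\frac{\theta_0-\tau}2\,dm(\tau)=\sin\theta_0\int\frac h{2a_+a_-}\,dm .
\]
It remains to use $2|a_+a_-|^{-1}\le a_+^{-2}+a_-^{-2}$.
\end{proof}

\section{An upper bound of the norm of $\CC$}\label{sec:upper}

We symmetrize by adding $p$-th powers, a device familiar from the theory of the $p$-Laplacian \cite{DiS}.

\begin{thm}\label{thm:upper}
For every $f\in H^p$ we have $\kappa_p\norm{\CC f}_p\le p\norm{f}_p$.
\end{thm}

\begin{proof}
Since $1-z$ is outer, it suffices to consider $f=(1-z)F'$, where $F$ is a nonzero polynomial with $F(0)=0$. Let $F^*(z)=\overline{F(\bar z)}$, $\eta>0$ and
\[
V=\big(|F|^p+|F^*|^p+\eta|z|^p\big)^{1/p}.
\]
On $\T$ this function is positive, even and Lipschitz. It is smooth near all but finitely many points of $\T$, and there the triangle inequality in $\ell^p$ gives
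\[
|\nabla V|^p\le|F'|^p+|(F^*)'|^p+\eta .
\]
Let $u\in\U$ differ from $p\log V|_\T$ by a constant. A sum of log-subharmonic functions is log-subharmonic, so $p\log(V/|z|)$ is subharmonic in $\D$. It therefore lies below the harmonic extension of its boundary values. Comparing radial derivatives, we get $n\le p\,\partial_r\log V$ a.e. on $\T$. Also $y=-p\,\partial_\theta\log V$. Thus $D_p(u)V\le ps|\nabla V|$, and
\[
\kappa_p^p\big(2\norm{F}_p^p+\eta\big)\le\int D_p(u)^pV^p\,dm\le p^p\big(2\norm{f}_p^p+2^p\eta\big).
\]
Now let $\eta\to0$.
\end{proof}

\section{A lower bound of the norm of $\CC$}\label{sec:lower}

In view of \eqref{eq:fu}, Theorem \ref{thm:upper} is sharp if the constraint $n\ge0$ does not change $\kappa_p$. We prove this by showing that the minimizers of a regularized problem satisfy the constraint automatically. Fix $\eps>0$ and put
\[
\sigma=s+\eps,\qquad w=\sigma^pe^u,\qquad\Phi(n,y)=\frac1p(n_+^2+y^2)^{p/2},
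\]
\[
\J_{p,\eps}(u)=\int\Big(w\,\Phi(n,y)+\frac\eps2\,y^2\Big)dm .
\]
For $p>1$ the function $\Phi$ is convex and of class $C^1$, with $|\nabla\Phi|\le(n^2+y^2)^{(p-1)/2}$. Moreover, $\Phi_n>0$ for $n>0$ and $\Phi_n=0$ for $n\le0$.

\begin{lem}\label{lem:reg}
Let $1<p<2$. Then $\J_{p,\eps}$ has a minimizer $u\in\U$, and the associated functions $n$ and $y$ are continuous. If $\mu=\int w\Phi\,dm$ and
\[
A=w\Phi_n,\qquad B=w\Phi_y+\eps y,\qquad I(\theta)=\int_0^\theta(w\Phi-\mu e^u)\,d\tau,
\]
then $\mu>0$ and
\begin{equation}\label{eq:EL}
B+I=-\tilde A .
\end{equation}
\end{lem}

\begin{proof}
Each $u\in\U$ vanishes somewhere, so a minimizing sequence is bounded in $W^{1,2}$. A subsequence converges uniformly and weakly in $W^{1,2}$, and its limit is a minimizer because $\Phi$ is convex. Since $\int n\,dm=p$, we have $\mu>0$.

The function $A$ is even, while $B$ and $I$ are odd and periodic. Let $\varphi\in W^{1,2}$ be real and even. Differentiating $\J_{p,\eps}$ along $u+t\varphi-\log\int e^{u+t\varphi}dm$ at $t=0$, we obtain
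\[
0=\int\big((w\Phi-\mu e^u)\varphi+A\,\Lambda\varphi-B\varphi'\big)dm=-\int(I+\tilde A+B)\varphi'\,dm .
\]
As $\varphi'$ is an arbitrary odd function in $L^2$, this proves \eqref{eq:EL}.

Suppose that $n,y\in L^r$ for some $r\ge2$. Then $\nabla\Phi(n,y)\in L^{r/(p-1)}$. By \eqref{eq:EL} and the M.~Riesz theorem, $y$ and $n=p-\tilde y$ belong to $L^{r/(p-1)}$ as well. Since $p-1<1$, iteration gives $n,y\in L^r$ for all finite $r$. In particular, $w'\in L^4$ and $I'\in L^2$.

Let $\delta g=g(\cdot+t)-g$. Apply $\delta$ to \eqref{eq:EL}, multiply by $\delta y$ and integrate. Because $\int\delta\tilde A\,\delta y\,dm=\int\delta A\,\delta n\,dm$, the result is
\[
\eps\norm{\delta y}_2^2+\int\delta(w\nabla\Phi)\cdot(\delta n,\delta y)\,dm=-\int\delta I\,\delta y\,dm .
\]
We have $\delta(w\nabla\Phi)=w(\cdot+t)\,\delta\nabla\Phi+(\delta w)\nabla\Phi$. By convexity the first term contributes a nonnegative amount. Since $\norm{\delta n}_2=\norm{\delta y}_2$, it follows that
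\[
\eps\norm{\delta y}_2\le\sqrt2\,\norm{\delta w}_4\norm{\nabla\Phi}_4+\norm{\delta I}_2=O(|t|).
\]
Hence $y$ and $n$ belong to $W^{1,2}$ and are continuous.
\end{proof}

\begin{lem}\label{lem:star}
The minimizer in Lemma \ref{lem:reg} satisfies $n\ge0$.
\end{lem}

\begin{proof}
Assume that $n$ attains a negative minimum at $\theta_0\in[0,\pi]$. The mean of $n$ is positive, so $n$ and $A$ are nonconstant. Both $A$ and $\tilde A=-(B+I)$ are continuous. Furthermore, $A\ge0$, and $A$ vanishes near $\theta_0$, so that $\tilde A$ is smooth there. Since $I\in C^1$, we find that
\begin{equation}\label{eq:B}
B=w|y|^{p-2}y+\eps y\quad\text{is of class $C^1$ near $\theta_0$.}
\end{equation}

If $y(\theta_0)=0$, then \eqref{eq:B} gives $|y(\theta)|^{p-1}=O(|\theta-\theta_0|)$. As $p<2$, this implies $y'(\theta_0)=0$, which contradicts Lemma \ref{lem:min} for $h=n$. Hence $y(\theta_0)\ne0$. Since $y$ is odd, $0<\theta_0<\pi$. Then $w$ is $C^1$ near $\theta_0$, and so is $y$, by \eqref{eq:B} and the implicit function theorem.

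We apply Lemma \ref{lem:min} to $n$ and to $A$. Since $\sin\theta_0\le\sigma(\theta_0)$, we obtain at $\theta_0$
\begin{equation}\label{eq:two}
\sigma y'\le-|y|,\qquad (B+I)'>0,\qquad\sigma(B+I)'\ge B+I .
\end{equation}
Put $x=\sigma(\theta_0)|y(\theta_0)|>0$ and $c=\sigma'(\theta_0)=\cos(\theta_0/2)\in(0,1)$. Using $u'=-y$ and the first inequality in \eqref{eq:two}, we get at $\theta_0$
\begin{align*}
e^{-u}(B+I)'&=\pm pc\,x^{p-1}-x^p+\big((p-1)\sigma^p|y|^{p-2}+\eps e^{-u}\big)y'+\frac{x^p}p-\mu\\
&\le\big(\pm pc-(p-1)\big)x^{p-1}-\frac{x^p}q-\mu,
\end{align*}
where $\pm$ is the sign of $y(\theta_0)$. The left-hand side is positive, so $y(\theta_0)>0$. Since $pc-(p-1)\le c$,
\begin{equation}\label{eq:psi}
0<e^{-u}(B+I)'\le\psi(x),\qquad\text{where }\ \psi(\xi)=c\,\xi^{p-1}-\frac{\xi^p}q-\mu .
\end{equation}
As $\psi(0)<0$, there is $b\in(0,x)$ with $\psi(b)=0$.

Young's inequality gives, on all of $\T$,
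\[
w\Phi\ge\frac{|\sigma y|^p}p\,e^u\ge\Big(b^{p-1}\sigma y-\frac{b^p}q\Big)e^u=-b^{p-1}\sigma\,(e^u)'-\frac{b^p}q\,e^u .
\]
We integrate by parts over $(0,\theta_0)$, where $\sigma'\ge c$, and drop the positive boundary term at $0$. This yields
\[
I(\theta_0)\ge-b^{p-1}(\sigma e^u)(\theta_0)+\psi(b)\int_0^{\theta_0}e^u\,d\tau=-b^{p-1}(\sigma e^u)(\theta_0).
\]
Also $B(\theta_0)\ge x^{p-1}(\sigma e^u)(\theta_0)$. Therefore \eqref{eq:psi} and the last inequality in \eqref{eq:two} imply $\psi(x)\ge x^{p-1}-b^{p-1}$. This is impossible, because
\[
\psi(x)=\psi(x)-\psi(b)=c\,(x^{p-1}-b^{p-1})-\frac{x^p-b^p}q<x^{p-1}-b^{p-1}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:formula}
For $1\le p<2$,
\[
\norm{\CC}_{H^p\to H^p}=\frac p{\kappa_p}
=\sup\Big\{\frac{\norm{\CC f}_p}{\norm f_p}:\ f\in H^p,\ z\CC f\text{ is starlike}\Big\}.
\]
\end{thm}

\begin{proof}
Fix a trigonometric polynomial $v\in\U$ and $\eps>0$. We claim that there is $u\in\U$ with
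\begin{equation}\label{eq:claim}
p+\Lambda u\ge0\qquad\text{and}\qquad\int D_p(u)^pe^u\,dm\le p\,\J_{p,\eps}(v).
\end{equation}
For $p>1$ we take the minimizer and use Lemma \ref{lem:star}. For $p=1$, let $u_r$ minimize $\J_{r,\eps}$ and let $r\downarrow1$. These functions are bounded in $W^{1,2}$. Along a sequence they converge weakly and uniformly to some $u\in\U$ with $1+\Lambda u\ge0$. By convexity and H\"older's inequality,
\[
\int D_1(u)e^u\,dm\le\liminf\int D_r(u_r)e^{u_r}dm\le\lim\big(r\J_{r,\eps}(v)\big)^{1/r}=\J_{1,\eps}(v).
\]
This proves \eqref{eq:claim}.

The infimum of $p\J_{p,\eps}(v)$ over $v$ and $\eps$ is $\kappa_p^p$. By \eqref{eq:fu}, the supremum in the theorem is therefore at least $p/\kappa_p$; in particular, $\kappa_p>0$. Theorem \ref{thm:upper} completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

In the first two examples $u\in\U$ is an arbitrary trigonometric polynomial. We use the pointwise inequality
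\begin{equation}\label{eq:CS}
\sqrt{\alpha^2+\beta^2}\;D_p(u)\ge s\alpha\,(p+\Lambda u)-s\beta u',\qquad\alpha\ge0,\ \beta\in\mathbb R,
\end{equation}
and write $x=\sin(\theta/2)=s/2$ for $0<\theta<2\pi$.

\begin{exam}\label{ex:1}
We show that
\begin{equation}\label{eq:44p}
\norm{\CC}_{H^p\to H^p}\le\frac4{4-p},\qquad1\le p<2 .
\end{equation}
Let $G=\exp((u+i\tilde u)/2)$ and $G_1=(1-z)G=\sum c_kz^k$. Then $\norm G_2=1$ and
\[
\frac12\int s^2(1+\Lambda u)e^u\,dm=\frac12\int\partial_r|G_1|^2\,dm=\sum k|c_k|^2\ge\norm{G_1}_2^2-|G(0)|^2 .
\]
Choose $\alpha=x$ and $\beta=\cos(\theta/2)$ in \eqref{eq:CS}. Since $(s\beta)'=1-s^2/2$, integration by parts gives
\[
\int D_p(u)e^u\,dm\ge\int\Big(1+\frac{s^2}2(p-1+\Lambda u)\Big)e^u\,dm\ge1+\frac p2\norm{G_1}_2^2-|G(0)|^2 .
\]
On the other hand,
\[
|G(0)|^2\le\norm{(1-\tfrac p2z)G}_2^2=\Big(1-\frac p2\Big)^2+\frac p2\norm{G_1}_2^2 .
\]
By H\"older's inequality, $\kappa_p\ge1-(1-p/2)^2=p(4-p)/4$, and \eqref{eq:44p} follows.
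\end{exam}

\begin{exam}\label{ex:2}
We show that $\norm{\CC}_{H^p\to H^p}=p$ for $p=8/5$. By \eqref{eq:Sis} and Theorem \ref{thm:upper}, it suffices to prove $\kappa_p\ge1$.

The function $M=\Re(1-z)^{1/2}$ is positive and harmonic in $\D$, and $H=|1-z|^{3/2}e^u$ is subharmonic. Both $M\nabla H$ and $H\nabla M$ are bounded. Green's formula on $|z|<r$, with $r\to1$, gives $\int(M\partial_rH-H\partial_rM)\,dm\ge0$. On $\T\setminus\{1\}$,
\[
M=\sqrt{x(1+x)},\qquad\frac{\partial_rM}M=\frac12-\frac1{4x},\qquad\frac{\partial_rH}H=\frac34+\Lambda u .
\]
With $\alpha=x\sqrt{1+x}$ we have $MH=\sqrt2\,s\alpha e^u$, and therefore
\begin{equation}\label{eq:green}
\int s\alpha\,(\Lambda u)\,e^u\,dm\ge-\frac12\int\alpha(1+x)\,e^u\,dm .
\end{equation}
Let $\beta=(1+x/2)\cos(\theta/2)$. Then $s\beta$ is Lipschitz on $\T$, and
\[
(s\beta)'=1+x-2x^2-\tfrac32x^3,\qquad\alpha^2+\beta^2=1+d,\qquad d=x+\tfrac14x^2-\tfrac14x^4 .
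\]
Combining \eqref{eq:CS}, Young's inequality with $q=8/3$, and \eqref{eq:green}, we get $\frac58\int D_p(u)^pe^u\,dm\ge\int Qe^u\,dm$, where
\[
Q=1+x-2x^2-\tfrac32x^3+x\sqrt{1+x}\,(2.7x-0.5)-\tfrac38(1+d)^{4/3}.
\]

It remains to check that $Q\ge5/8$ for $0\le x\le1$. Since $x(1-x^2)\le0.4$, we have $0\le d\le1.1x$. By Taylor's formula,
\[
\tfrac38(1+d)^{4/3}\le\tfrac38+\tfrac12d+\tfrac1{12}d^2\le\tfrac38+\tfrac12d+0.101x^2 .
\]
Write $\sqrt{1+x}=1+\rho x$, where $0.414\le\rho\le0.5$. Then
\[
Q-\tfrac58\ge x^2\big[0.474-1.5x+0.125x^2+\rho\,(2.7x-0.5)\big].
\]
The bracket is affine in $\rho$. For $\rho=0.5$ it equals $0.224-0.15x+0.125x^2>0$. For $\rho=0.414$ it equals $0.267-0.3822x+0.125x^2$, which decreases on $[0,1]$ to the value $0.0098$. Hence $Q\ge5/8$ and $\kappa_{8/5}\ge1$.
\end{exam}

\begin{exam}\label{ex:3}
We show that $\norm{\CC}_{H^p\to H^p}>p$ for $p=25/17$. Let $b=1/p=0.68$ and $h_c=(1-z)^{-c}$ for $1/2<c<b$. Then
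\begin{equation}\label{eq:hc}
cz\,\CC h_c=h_c-1 .
\end{equation}
We will use Cauchy's beta integral
\[
\int(1-z)^{\nu_1}(1-\bar z)^{\nu_2}dm=\frac{\Gamma(1+\nu_1+\nu_2)}{\Gamma(1+\nu_1)\Gamma(1+\nu_2)},\qquad\nu_1+\nu_2>-1 .
\]
It shows that $(1-pc)\norm{h_c}_p^p\to1/\pi$ as $c\to b$. By \eqref{eq:hc},
\[
c^p\big(p^p\norm{h_c}_p^p-\norm{\CC h_c}_p^p\big)=\big((pc)^p-1\big)\norm{h_c}_p^p+\int\frac{1-|1-(1-z)^c|^p}{s^{pc}}\,dm .
\]
The last integrand is $O(s^{-1/2})$ uniformly in $c$. So, as $c\to b$, the right-hand side tends to
\[
\Delta=-\frac p\pi+\int\frac{1-(1-d)^{p/2}}s\,dm,\qquad d=1-|1-(1-z)^b|^2 .
\]
It suffices to prove that $\Delta<0$.

Recall that $\Re\zeta^a\ge(\Re\zeta)^a$ when $\Re\zeta>0$ and $0<a<1$. Applying this to $\zeta=1/(1-tz)$, we find
\[
\Re\frac{1-(1-z)^b}z=b\int_0^1\Re(1-tz)^{b-1}dt\ge b\int_0^1(1+t)^{b-1}dt=2^b-1>0.6 .
\]
Hence $d\le0.64$ on $\T$. By the integral form of Taylor's remainder, the quotient $\big(1-(1-d)^{p/2}-\frac p2d\big)/d^2$ is increasing in $d<1$. At $d=0.64$ it is less than $0.142$. Thus
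\[
1-(1-d)^{p/2}\le\tfrac{25}{34}\,d+0.142\,d^2 .
\]
The moments
\[
m_{jk}=\int\frac{(1-z)^{jb}(1-\bar z)^{kb}}s\,dm=\frac{\Gamma((j+k)b)}{\Gamma(jb+\frac12)\Gamma(kb+\frac12)}
\]
have, with errors below $10^{-4}$, the values
\[
m_{10}=0.8129,\quad m_{11}=1.0433,\quad m_{20}=0.5294,\quad m_{21}=1.1612,\quad m_{22}=1.7440 .
\]
Consequently,
\[
\int\frac ds\,dm=2m_{10}-m_{11}<0.583,\quad
\int\frac{d^2}s\,dm=2m_{20}+2m_{11}-4m_{21}+m_{22}<0.246 .
\]
Since $p/\pi>0.468$, we conclude that $\Delta<-0.468+0.429+0.035<0$.
\end{exam}

\section{Essential norm of the Ces\`aro operator}\label{sec:ess}

As in \cite{LMN}, the essential norm is an integral of contributions from the point $1$.

\begin{thm}\label{thm:ess}
For $1<p<2$ we have $\norm{\CC}_{e,H^p\to H^p}=\norm{\CC_1}_{H^p\to H^p}=p$.
\end{thm}

\begin{proof}
Integration along the arcs $\phi_t(z)=tz/(1-(1-t)z)$ gives
\[
\CC_1f=\int_0^1\phi_t'\cdot(f\circ\phi_t)\,dt .
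\]
In the variable $\omega=1/(1-z)$, the circles $\T$ and $\phi_t(\T)$ become the lines $\Re\omega=1/2$ and $\Re\omega=1-t/2$. The function $\omega^{-2/p}f(1-1/\omega)$ belongs to the Hardy space of the half-plane $\Re\omega>1/2$, so its $L^p$ norms on vertical lines decrease. This means that $\int|f\circ\phi_t|^p|\phi_t'|\,dm\le\norm f_p^p$. Since $|\phi_t'|\le1/t$, Lemma \ref{lem:compact} and Minkowski's inequality give
\[
\norm{\CC}_{e,H^p\to H^p}\le\norm{\CC_1}_{H^p\to H^p}\le\int_0^1t^{\frac1p-1}\,dt=p .
\]
Conversely, as $c\uparrow1/p$, the functions $h_c=(1-z)^{-c}$ satisfy $\norm{h_c}_p\to\infty$, and $h_c/\norm{h_c}_p\to0$ weakly. By \eqref{eq:hc}, $\norm{\CC h_c}_p/\norm{h_c}_p\to p$. A compact perturbation of $\CC$ does not change this limit.
\end{proof}

The next result is a counterpart of the weak maximizing property in \cite[Section 9]{LMN}. Weak convergence in $H^p$ does not give a.e.\ convergence on $\T$, so Lemma \ref{lem:BL} is applied only to the images under $\CC$.

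\begin{thm}\label{thm:attain}
Let $1<p<2$ and suppose that $K=\norm{\CC}_{H^p\to H^p}>p$. Then $\CC$ attains its norm at a function $f_0$ for which $z\CC f_0$ is starlike.
\end{thm}

\begin{proof}
By Theorem \ref{thm:formula} there are unit vectors $f_k$ such that $z\CC f_k$ is starlike and $\norm{\CC f_k}_p\to K$. We pass to a subsequence along which $f_k\to f_0$ weakly and $|f_k|^pdm\to\nu$ in the weak-star topology of measures. Since $(1-z)\CC$ is compact, we may also assume that $\CC f_k\to\CC f_0$ a.e. on $\T$.

Let $a=\nu(\{1\})$. For continuous $0\le\varphi\le1$ with $\varphi(1)=0$, weak lower semicontinuity gives $\int\varphi|f_0|^pdm\le\int\varphi\,d\nu\le1-a$. Hence $\norm{f_0}_p^p\le1-a$.

Let $\chi=((1+z)/2)^N$. The polynomial $1-\chi$ is divisible by $1-z$, so $f\mapsto\CC f-\CC_1(\chi f)$ is compact by Lemma \ref{lem:compact}. By Theorem \ref{thm:ess},
\[
\limsup_{k\to\infty}\norm{\CC(f_k-f_0)}_p\le p\Big(\int|\chi|^pd\nu\Big)^{1/p}+p\norm{\chi f_0}_p .
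\]
The right-hand side tends to $pa^{1/p}$ as $N\to\infty$. Lemma \ref{lem:BL} now yields
\[
K^p\le\norm{\CC f_0}_p^p+p^pa\le K^p(1-a)+p^pa .
\]
Since $K>p$, we get $a=0$, $\norm{\CC f_0}_p=K$ and $\norm{f_0}_p=1$. Finally, $z\CC f_0$ is a nonconstant locally uniform limit of starlike functions, so it is starlike.
\end{proof}

\section{Behavior of norm and essential norm of the Ces\`aro operator}\label{sec:behavior}

We can now describe the exponents for which the norm of $\CC$ is $p$.

\begin{thm}\label{thm:main}
There is a number $p_0$, with $25/17<p_0\le8/5$, such that
\[
\norm{\CC}_{H^p\to H^p}=p\quad\text{for }p_0\le p<\infty,
\]
whereas
\[
p<\norm{\CC}_{H^p\to H^p}\le\frac4{4-p}\quad\text{for }1\le p<p_0 .
\]
Moreover, $p\mapsto p^{-1}\norm{\CC}_{H^p\to H^p}$ is nonincreasing on $[1,\infty)$.
\end{thm}

\begin{proof}
The class $\U$ does not depend on $p$, and $D_p(u)$ is nondecreasing in $p$. Since $e^udm$ is a probability measure, H\"older's inequality shows that $\kappa_p$ is nondecreasing on $[1,2)$. As an infimum of continuous functions of $p$, it is also upper semicontinuous. By Theorem \ref{thm:formula} and \eqref{eq:Sis}, we have $\kappa_p\le1$. Examples \ref{ex:2} and \ref{ex:3} give $\kappa_{8/5}=1$ and $\kappa_{25/17}<1$. Hence
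\[
\{p\in[1,2):\kappa_p=1\}=[p_0,2)
\]
with $25/17<p_0\le8/5$. The assertions follow from Theorem \ref{thm:formula}, \eqref{eq:44p} and \eqref{eq:Sis}.
\end{proof}

To identify the norm below $p_0$, consider the Euler--Lagrange equation for a pair $K>0$, $f_0\in H^p$:
\begin{equation}\label{eq:eigen}
\int|\CC f_0|^{p-2}\,\overline{\CC f_0}\;\CC g\,dm=K^p\int|f_0|^{p-2}\,\overline{f_0}\,g\,dm\qquad\text{for all }g\in H^p .
\end{equation}
We call a solution \emph{starlike} if $z\CC f_0$ is starlike. This condition plays the role that positivity has in the Perron--Frobenius theory of $\ell^p$ operator norms \cite{B}.

\begin{thm}\label{thm:extremal}
Let $1<p<p_0$. There is exactly one $K>0$ for which \eqref{eq:eigen} has a starlike solution $f_0$, and
\[
\norm{\CC}_{H^p\to H^p}=K>p=\norm{\CC}_{e,H^p\to H^p}.
\]
The norm is attained precisely on the constant multiples of $f_0$. The weighted composition operators \eqref{eq:rep} associated with $f_0$ satisfy
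\begin{equation}\label{eq:sharp}
\norm{\CC f}_p^p\le\int_0^1\norm{W_tf}_p^p\,dt\le K^p\norm f_p^p,\qquad f\in H^p .
\end{equation}
\end{thm}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:attain}, the norm is attained at some $f_0$ with $z\CC f_0$ starlike. With $K=\norm{\CC}_{H^p\to H^p}$, this function maximizes $\norm{\CC f}_p^p-K^p\norm f_p^p$. Differentiating in the directions $g$ and $ig$ gives \eqref{eq:eigen}.

Conversely, let $(K,f_0)$ be any starlike solution, and put $F_0=z\CC f_0$. We first prove \eqref{eq:sharp}. The left inequality follows from \eqref{eq:rep} and Jensen's inequality. For the right one, let $h$ be a polynomial and $\eta>0$. Choose a polynomial $P$ with $|h|^p\le\Re P\le|h|^p+\eta$ on $\T$. By subharmonicity, $|h|^p\le\Re P$ on $\overline\D$. Using \eqref{eq:rep} and \eqref{eq:eigen} for the function $f_0P$, we obtain
\begin{align*}
\int_0^1\norm{W_t(f_0h)}_p^p\,dt&\le\Re\int_0^1\!\!\int|\CC f_0|^p\,(P\circ\phi_t)\,dm\,dt\\
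&=\Re\int|\CC f_0|^{p-2}\,\overline{\CC f_0}\;\CC(f_0P)\,dm\\
&=K^p\int|f_0|^p\Re P\,dm\le K^p\big(\norm{f_0h}_p^p+\eta\norm{f_0}_p^p\big).
\end{align*}
Thus \eqref{eq:sharp} holds for polynomial multiples of $f_0$.

These multiples are dense in $H^p$, because $f_0=(1-z)(F_0/z)(zF_0'/F_0)$ is outer. Indeed, the second factor belongs to $H^p$ and has a bounded reciprocal by the Koebe growth theorem, while the third has positive real part. If $f_k\to f$ in $H^p$, then $W_tf_k\to W_tf$ locally uniformly, so that $\norm{W_tf}_p\le\liminf\norm{W_tf_k}_p$. Fatou's lemma now gives \eqref{eq:sharp} for all $f\in H^p$.

Taking $g=f_0$ in \eqref{eq:eigen} shows that $\norm{\CC f_0}_p=K\norm{f_0}_p$. Together with \eqref{eq:sharp}, this gives $K=\norm{\CC}_{H^p\to H^p}$. The value of the essential norm is given by Theorem \ref{thm:ess}.

Finally, suppose that $\norm{\CC f}_p=K\norm f_p$. Then equality holds in Jensen's inequality, and strict convexity gives $W_tf=\CC f$ for almost every $t$. By continuity in $t$ at each point of $\D$, we get $W_1f=W_0f$. Since $\phi_1(z)=z$ and $\phi_0(z)=0$, the quotient $f/f_0$ is constant.
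\end{proof}

\begin{rem}
The bounds for $p_0$ were chosen so that they can be checked by hand. Rough numerical work with finer trial functions suggests that $p_0$ lies slightly below $3/2$. We have not proved this.
\end{rem}

\end{document}
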